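\documentclass[11pt]{amsart}
\usepackage{amssymb}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\Acal{{\mathcal A}}
\def\Mcal{{\mathcal M}}
\def\Hcal{{\mathcal H}}
\def\ind{{\rm ind}}
\def\ct{{\rm ct}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Def{\operatorname{Def}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Complete families without elliptic factors]{Complete families of abelian varieties and of genus four curves without elliptic factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every characteristic $p\ge 7$ we construct a complete threefold of principally polarized abelian fourfolds, none of which has an elliptic factor. This dimension is optimal, and it cannot be reached in characteristic zero. We deduce that there is a complete surface of stable genus four curves whose general member is smooth and whose singular members are unions of two smooth curves of genus two. For $p\equiv\pm1\pmod 5$ and every even $g\ge 4$, the same construction gives complete families of indecomposable abelian varieties with $g(g+2)/8-1$ moduli.
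\end{abstract}

\maketitle

\section*{Introduction}

\noindent
In \cite{LoArtin}, Looijenga obtains presentations of the fundamental groups of several moduli spaces, among them that of pointed curves of genus three, from explicit models which are correct away from codimension two. He then asks whether mapping class groups of higher genus can be reached by Lefschetz arguments in the style of Zariski and Fulton--Lazarsfeld. The range of such arguments depends on how far $\Mcal_g$ is from being affine. The basic measure of this is the largest dimension of a complete subvariety.

That dimension is at most $g-2$, by Diaz \cite{Diaz} in characteristic zero and by Looijenga \cite{LoTaut} in general. The bound is attained for $g=3$, because the Satake boundary has codimension two and a general linear section of dimension one misses it. Complete surfaces are known in $\Mcal_6$ in odd characteristic; see Zaal \cite{Zaal} and Choi \cite{Choi}. The first undecided case is that of a complete surface in $\Mcal_4$. (The preprint arXiv:math/0610945 announces that there is none in characteristic zero, but \cite{Choi} records the question as open.)

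The difficulty can be located precisely. The Satake boundary of $\Mcal_4$ has exactly one component of codimension two, the closure of the locus $\Acal_1\times\Acal_3$ of Jacobians of curves with an elliptic tail. Every surface obtained as a linear section meets it. The other component, the closure of $\Acal_2\times\Acal_2$, has codimension three.

In this paper we show that in characteristic $p\ge 7$ the codimension two component can be avoided. We do so by finding a complete threefold in $\Acal_4$ that is disjoint from $\Acal_1\times\Acal_3$. No such threefold exists over $\CC$. The method works in every even dimension, and it gives large complete families of indecomposable abelian varieties.

This falls short of a complete surface in $\Mcal_4$. Our surfaces meet $\Acal_2\times\Acal_2$, for $p\equiv\pm 1\pmod 5$ in finitely many points, and we have not been able to remove these points.

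The idea is to take abelian varieties with real multiplication by a quadratic order in which $p$ splits, so that the $p$-divisible group is a product of two factors. We keep one factor constant, supersingular and indecomposable, and let the other vary freely. Supersingularity rules out degenerations. Indecomposability, together with the positivity of the Rosati involution, rules out elliptic factors.

Several ingredients are due to others. Completeness through conditions on the $p$-rank goes back to Oort \cite{OortSub}, and Faber and van der Geer \cite{FvdG} applied it to the search for complete subvarieties of $\Mcal_g$. The loci on which a $p$-divisible group is constant are Oort's central leaves \cite{OortFol}. Imposing a condition at only one of the primes above $p$ is familiar from the Goren--Oort strata of Hilbert modular varieties \cite{GO,TX}. The new step here is the control of product decompositions on such a locus.

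\smallskip
{\it Plan of the paper.} Section 1 states the results. Section 2 recalls what we need about real multiplication and central leaves. In Section 3 we construct the families and prove that they are complete, and in Section 4 we determine how their members can decompose. The last section treats genus four.

\smallskip
{\it Some notational conventions.} Unless stated otherwise, we work over an algebraically closed field of characteristic $p$. We abbreviate `principally polarized abelian variety' to ppav. Products and factors of ppav's always respect the polarizations, and $h^\dagger$ is the adjoint of a homomorphism $h$ between ppav's. A ppav is \emph{indecomposable} if it is not a product of two nonzero ones; these form the open subset $\Acal_g^\ind$ of $\Acal_g$. We fix an integer $m\ge 3$ prime to $p$ and write $\Acal_g[m]$ for the smooth fine moduli scheme with level $m$ structure. The $a$-number of a $p$-divisible group or abelian variety $G$ is $a(G)=\dim\Hom(\alpha_p,G)$.

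\section{Statement of the results}

\subsection*{Abelian varieties}

\begin{theorem}\label{thm:main}
Let $p\ge 7$ and $n\ge 2$. Then $\Acal_{2n}$ contains a complete subvariety of dimension $n(n+1)/2$, no point of which has an elliptic factor.

If $p\equiv\pm1\pmod 5$, it can be chosen to have only finitely many decomposable points. Each of these is of the form $A\times A$, with $A$ indecomposable of dimension $n$.
\end{theorem}

A general hyperplane section avoids a given finite set, so we get:

\begin{corollary}\label{cor:ind}
For $p\equiv\pm1\pmod 5$ and even $g\ge 4$, the moduli space $\Acal_g^\ind$ contains a complete subvariety of dimension $g(g+2)/8-1$.
\end{corollary}

The decomposable locus has codimension $g-1$, so linear sections only yield dimension $g-2$. Grushevsky, Mondello, Salvati Manni and Tsimerman \cite{GMST} showed that for even $g$, a compact subvariety of $\Acal_g(\CC)$ has dimension at most $\max(g-1,\lfloor g^2/16\rfloor)$. For $g\ge 8$ the families of Corollary \ref{cor:ind} are therefore larger than any compact family over $\CC$, even one that is allowed decomposable members.

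For fourfolds, Theorem \ref{thm:main} is optimal.

\begin{theorem}\label{thm:sharp}
The largest dimension of a complete subvariety of $\Acal_4$ disjoint from $\Acal_1\times\Acal_3$ is three in every characteristic $p\ge 7$. In characteristic zero it is two.
\end{theorem}

\subsection*{Curves of genus four}

\begin{theorem}\label{thm:curves}
Let $p\ge 7$. There is an irreducible complete surface $S\subset\overline\Mcal_4$ with the following properties.
\begin{enumerate}
\item[(i)] The general member of $S$ is smooth.
\item[(ii)] Every singular member consists of two smooth curves of genus two that meet in one point. In other words, $S$ is disjoint from the boundary divisors $\Delta_0$ and $\Delta_1$.
\end{enumerate}
If $p\equiv\pm1\pmod 5$, we can also arrange that only finitely many ppav's occur as Jacobians of singular members.
\end{theorem}

\section{Real multiplication at a split prime}

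\subsection*{Admissible polynomials}

\begin{definition}
A polynomial $f=x^2-tx+u\in\ZZ[x]$ is \emph{admissible} at $p$ if
\begin{enumerate}
\item[(i)] its roots are real and irrational,
\item[(ii)] it has two distinct roots in $\mathbb F_p$, and
\item[(iii)] $p$ does not divide $f(c)$ for any integer $c$ with $f(c)<0$.
\end{enumerate}
\end{definition}

By (i) the discriminant of $f$ is at least $5$, so there is always an integer $c$ with $f(c)<0$.

\begin{lemma}\label{lem:adm}
The polynomial $x^2-(p-1)x+p$ is admissible for every $p\ge 7$. The polynomial $x^2-x-1$ is admissible for $p\equiv\pm1\pmod 5$.
\end{lemma}

\begin{proof}
For the first polynomial we have $f(1)=f(p-2)=2$ and $f(2)=f(p-3)=6-p<0$. Its roots thus lie in the open intervals $(1,2)$ and $(p-3,p-2)$. They are not integers, so they are irrational. The integers with $f(c)<0$ are $2,\dots,p-3$. Since $f\equiv x(x+1)$ modulo $p$, conditions (ii) and (iii) hold.

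The second polynomial has discriminant $5$, which is a nonzero square modulo $p$. Its only negative value on $\ZZ$ is $-1$.
\end{proof}

From now on we fix an admissible $f$ and an integer $n\ge 2$. We let $F$ be the real quadratic field $\QQ[x]/(f)$ and $r_1,r_2\in\ZZ_p$ the roots of $f$. Note that $r_1-r_2$ is a unit.

\subsection*{The moduli scheme}

Let $\Hcal$ be the moduli scheme of pairs $(X,\phi)$, where $X$ is a ppav of dimension $2n$ with level $m$ structure and $\phi\in\End(X)$ satisfies
\[
\phi^\dagger=\phi,\qquad f(\phi)=0 .
\]
The forgetful map $\Hcal\to\Acal_{2n}[m]$ is finite. Indeed, the scheme of endomorphisms of an abelian scheme is unramified and satisfies the valuative criterion of properness, and the two equations bound the degree of the graph of $\phi$.

The elements
\[
\varepsilon_1=\frac{\phi-r_2}{r_1-r_2},\qquad
\varepsilon_2=\frac{\phi-r_1}{r_2-r_1}
\]
are complementary self-adjoint idempotents of $X[p^\infty]$. They give an orthogonal decomposition
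\[
X[p^\infty]=X_1\times X_2
\]
into principally quasi-polarized $p$-divisible groups. The characteristic polynomial of $\phi$ has rational coefficients and is therefore $f^{2n}$. So each $X_i$ has height $2n$ and, being self-dual, dimension $n$.

By the Serre--Tate theorem, deforming $(X,\phi)$ amounts to deforming the quasi-polarized groups $X_1$ and $X_2$ independently. The completion of $\Hcal$ at $(X,\phi)$ is thus
\begin{equation}\label{eq:ST}
\Def(X_1)\times\Def(X_2),
\end{equation}
and both factors are formally smooth of dimension $n(n+1)/2$.

\subsection*{Supersingular leaves}

We use the following known facts.

\begin{enumerate}
\item[(A)] In a family of principally quasi-polarized $p$-divisible groups over a variety, the locus where the geometric fiber is isomorphic to a given supersingular one is closed. This is because such a locus is closed in its Newton stratum \cite{OortFol}, and the supersingular stratum is closed.
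\item[(B)] For the universal family over $\Acal_n[m]$ this locus is finite: supersingular central leaves have dimension zero \cite{OortFol,OortDim}.
\item[(C)] The supersingular locus of $\Acal_n$ has dimension $\lfloor n^2/4\rfloor$, and its general points have $a$-number one \cite{LiOort}.
\end{enumerate}

A nonzero supersingular $p$-divisible group has $a$-number at least one, and the $a$-number is additive in products. Hence:

\begin{enumerate}
\item[(D)] A supersingular $p$-divisible group with $a$-number one is not a product of two nonzero $p$-divisible groups.
\end{enumerate}

\subsection*{The effect of a product decomposition}

Suppose that $(X,\phi)\in\Hcal$ and that $X=A\times A'$ as ppav's, with both factors nonzero. Since $\phi$ is self-adjoint, we can write
\[
\phi=\begin{pmatrix}b&h^\dagger\\ h&b'\end{pmatrix},
\qquad b=b^\dagger\in\End(A),\quad h\in\Hom(A,A').
\]

\begin{lemma}\label{lem:block}
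In this situation the following hold.
\begin{enumerate}
\item[(i)] $h^\dagger h=-f(b)$.
\item[(ii)] If $f(b)$ is an automorphism of $A[p^\infty]$, then for $i=1,2$ the map $\varepsilon_i$ identifies $A[p^\infty]$ with a direct factor of $X_i$.
\item[(iii)] If $f(b)$ is an isogeny and $\dim A=n$, then $A[p^\infty]$ is isogenous to both $X_1$ and $X_2$.
\item[(iv)] If $h=0$, then $X_1$ is a product of two nonzero $p$-divisible groups.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the upper left entry of the identity $f(\phi)=0$.

Let $\{i,j\}=\{1,2\}$. The composite of $\varepsilon_i:A[p^\infty]\to X_i$ with the projection $X_i\to A[p^\infty]$ is
\[
\nu_i=\frac{b-r_j}{r_i-r_j}.
\]
The product $\nu_1\nu_2$ is $f(b)$ times a unit of $\ZZ_p$. So if $f(b)$ is an automorphism, then so is each $\nu_i$, which gives (ii). If $f(b)$ is an isogeny, then so is each $\nu_i$, and (iii) follows because the heights agree.

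If $h=0$, then $\phi$ preserves $A$ and $A'$, so $X_1=\varepsilon_1A[p^\infty]\times\varepsilon_1A'[p^\infty]$. The characteristic polynomials of $\phi$ on $A$ and on $A'$ are powers of $f$. These two factors therefore have heights $\dim A$ and $\dim A'$, and are nonzero.
\end{proof}

\section{Families with a constant factor}

\subsection*{A base point}

Using (C), choose a supersingular ppav $A_0$ of dimension $n$ with $a(A_0)=1$. Choose an integer $c$ with $N:=-f(c)>0$. It is prime to $p$ by admissibility. The quotient $A_0'$ of $A_0$ by a maximal isotropic subgroup of $A_0[N]$ has a principal polarization for which the quotient map $h$ satisfies $h^\dagger h=N$ and $hh^\dagger=N$. On $A_0\times A_0'$ put
\[
\phi_0=\begin{pmatrix}c&h^\dagger\\ h&t-c\end{pmatrix}.
\]
This endomorphism is self-adjoint, and
\[
\phi_0^2-t\phi_0=c^2-tc+N=-u .
\]
After choosing a level structure we obtain a point $x_0\in\Hcal$.

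Let $G$ be the quasi-polarized group $X_1$ at $x_0$. By Lemma \ref{lem:block}(ii) and a comparison of heights, $\varepsilon_1$ maps $A_0[p^\infty]$ isomorphically onto $G$. Since $\varepsilon_1$ is a self-adjoint idempotent, it pulls back the quasi-polarization of $G$ to $\nu_1$ times that of $A_0[p^\infty]$, and here $\nu_1\in\ZZ_p^\times$. In particular $G$ is supersingular and $a(G)=1$.

\begin{definition}
We denote by $T\subset\Hcal$ the locus where $X_1$ is geometrically isomorphic to $G$ as a quasi-polarized $p$-divisible group.
\end{definition}

By (A), $T$ is closed in $\Hcal$, and we give it the reduced structure. It contains $x_0$.

\subsection*{Dimension and completeness}

\begin{proposition}\label{prop:dim}
At each of its closed points, the completion of $T$ is the subspace $\{0\}\times\Def(X_2)$ of \eqref{eq:ST}. In particular $T$ has pure dimension $n(n+1)/2$.
\end{proposition}

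\begin{proof}
Multiplying a quasi-polarization by a unit of $\ZZ_p$ changes neither its deformations nor the locus where it is constant. So $\Def(X_1)=\Def(G)$ is the completion of $\Acal_n[m]$ at $A_0$. By (B), the only point of the spectrum of this complete local ring with fiber isomorphic to $G$ is the closed point.

Over \eqref{eq:ST}, the group $X_1$ is pulled back from the first factor. The preimage of $T$ therefore has support $\{0\}\times\Def(X_2)$. The completion of the variety $T$ is reduced, so it equals this subspace.
\end{proof}

\begin{proposition}\label{prop:complete}
The variety $T$ is complete.
\end{proposition}

\begin{proof}
We verify the valuative criterion. Let $(X,\phi)$ be a point of $T$ over the fraction field of a complete discrete valuation ring. After a finite extension we may assume that $X$ has semistable reduction and that the maximal torus $D$ in the special fiber of its N\'eron model is split. Let $L$ be the character group of $D$.

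The endomorphism $\phi$ extends to the N\'eron model and hence acts on $L$. The group $D[p^\infty]$ lifts, compatibly with $\phi$, to a $p$-divisible subgroup $\widetilde D$ of $X[p^\infty]$ of multiplicative type, with character group $L\otimes\ZZ_p$. This is the toric part of the Raynaud extension; see \cite[Ch.~II]{FC}.

Suppose that $L\neq 0$. Then $L\otimes\QQ$ is a nonzero vector space over $F$. Both $r_1$ and $r_2$ are then eigenvalues of $\phi$ on $L\otimes\QQ_p$, and so $\varepsilon_1\widetilde D\ne0$. This is a nonzero multiplicative subgroup of the supersingular group $X_1$, which is impossible.

So $X$ has good reduction. The polarization, the level structure and $\phi$ all extend, and we obtain a point of $\Hcal$ over the valuation ring. It lies in $T$ because $T$ is closed.
\end{proof}

\section{The decomposable members}

\subsection*{Elliptic factors}

\begin{proposition}\label{prop:noelliptic}
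No member of $T$ has an elliptic factor.
\end{proposition}

\begin{proof}
Suppose that $X=E\times A'$ with $E$ an elliptic curve, and use the notation of Lemma \ref{lem:block}. The self-adjoint endomorphisms of an elliptic curve are the integers, so $b\in\ZZ$. By positivity of the Rosati involution, $-f(b)=h^\dagger h$ is nonnegative. It is nonzero because $f$ has no rational root.

Thus $f(b)<0$, and by admissibility $p$ does not divide $f(b)$. Lemma \ref{lem:block}(ii) now makes $E[p^\infty]$ a direct factor of $X_1\cong G$. Its height is $2<2n$, which contradicts (D).
\end{proof}

\subsection*{The golden ratio}

For the smallest discriminant, positivity leaves so little room that all decompositions can be listed.

\begin{proposition}\label{prop:golden}
Let $f=x^2-x-1$. Then every decomposable member of $T$ is of the form $A\times A$, with $A$ indecomposable of dimension $n$, and there are only finitely many such members.
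\end{proposition}

\begin{proof}
Write $X=A\times A'$ with $A$ indecomposable and $A'\neq0$, and put
\[
e:=h^\dagger h=1+b-b^2 .
\]
Since $b$ is self-adjoint, $\QQ[b]$ is a product of totally real fields. So $e$ is semisimple, and its eigenvalues are real algebraic integers, permuted by Galois conjugation. They are nonnegative because $e=h^\dagger h$. They are at most $5/4$, which is the maximum of $1+x-x^2$ on the real line.

Suppose that an eigenvalue $\theta$ is different from $0$ and $1$. Then all conjugates of $1-\theta$ are nonzero and lie in $[-\frac14,1)$. The norm of $1-\theta$ would be a nonzero integer of absolute value less than one. Hence the only eigenvalues are $0$ and $1$, and $e$ is an idempotent.

A self-adjoint idempotent decomposes a ppav, so $e=0$ or $e=1$. If $e=0$, then $h=0$, and Lemma \ref{lem:block}(iv) contradicts (D). So $e=1$. Then $b^2=b$, and for the same reason $b=0$ or $b=1$.

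As $f(b)=-1$, Lemma \ref{lem:block}(ii) shows that $A[p^\infty]$ is a direct factor of $X_1$. By (D) it is all of $X_1$. Hence $\dim A=n=\dim A'$, and the identity $h^\dagger h=1$ says that $h$ is an isomorphism of ppav's.

Finally, the isomorphism $\varepsilon_1:A[p^\infty]\to X_1$ multiplies the quasi-polarization by the unit $\nu_1=(b-r_2)/(r_1-r_2)$. So there are at most two possibilities for the quasi-polarized group $A[p^\infty]$. By (B) there are finitely many possibilities for $A$. Since $\Hcal\to\Acal_{2n}[m]$ is finite, these account for finitely many points of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose an admissible $f$ by Lemma \ref{lem:adm}, taking $f=x^2-x-1$ if $p\equiv\pm1\pmod5$. The map $T\to\Acal_{2n}$ is finite. By Propositions \ref{prop:dim}, \ref{prop:complete}, \ref{prop:noelliptic} and \ref{prop:golden}, the image of any irreducible component of $T$ has the required properties.
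\end{proof}

\section{The genus four case}

In this section $n=2$, so that $T$ is a complete threefold, and $f$ is any admissible polynomial.

\subsection*{Intersection with the Torelli locus}

\begin{lemma}\label{lem:small}
The decomposable members of $T$ form a subset of dimension at most one.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:noelliptic}, a decomposable member is a product $A\times A'$ of two surfaces. We claim that $f(b)$ is an isogeny of $A$.

If it is not, the reduced identity component $B$ of its kernel is a nonzero abelian subvariety. It is stable under $b$, and $f(b)=0$ on it. The endomorphism algebra of an elliptic curve contains no real quadratic field, so $B=A$. Then $h^\dagger h=0$, hence $h=0$, and Lemma \ref{lem:block}(iv) contradicts (D).

By Lemma \ref{lem:block}(iii), $X_2$ is now isogenous to $X_1$ and is therefore supersingular. By Proposition \ref{prop:dim} and (C), this happens on a subset of $T$ of dimension at most one.
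\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Let $\Mcal_4^\ct=\overline\Mcal_4-\Delta_0$ be the space of curves of compact type. The Torelli map $\Mcal_4^\ct\to\Acal_4$ is proper, and it is injective on $\Mcal_4$. Its image $J$ is closed of dimension nine. The preimage of $J$ in the smooth tenfold $\Acal_4[m]$ is thus the support of a Cartier divisor.

Every principally polarized abelian surface is the Jacobian of a genus two curve of compact type. So the ppav $A_0\times A_0'$ underlying $x_0$ belongs to $J$. The preimage of $J$ in $T$ is therefore nonempty, and it has codimension at most one. Choose an irreducible closed surface in it, and let $Z\subset J$ be its image. This is a complete surface. By Lemma \ref{lem:small} its general point is indecomposable, and hence is the Jacobian of a smooth curve.

Let $S$ be an irreducible component of the preimage of $Z$ in $\Mcal_4^\ct$ that dominates $Z$. It is complete because the Torelli map is proper. Its general member is smooth, so $S$ is a surface by the Torelli theorem. This gives (i).

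By Proposition \ref{prop:noelliptic}, no member of $S$ has a component of genus one. A singular member is a tree of smooth curves, and by stability its end components have positive genus, hence genus at least two. As the total genus is four, there are exactly two ends, both of genus two. Any other component would be rational and would meet only two others, which stability forbids. This gives (ii).

The last assertion follows from Proposition \ref{prop:golden} if we take $f=x^2-x-1$.
\end{proof}

\subsection*{Optimality}

Let $\lambda_i$ denote the Chern classes of the Hodge bundle. We use three known results.

\begin{enumerate}
\item[(E)] In the rational Chow ring of $\Acal_4$, in any characteristic, one has $\lambda_4=0$ and
\[
(1+\lambda_1+\lambda_2+\lambda_3+\lambda_4)(1-\lambda_1+\lambda_2-\lambda_3+\lambda_4)=1 ;
\]
see \cite{vdG}.
\item[(F)] In characteristic zero, the class of $\Acal_1\times\Acal_3$ in this ring is a nonzero multiple of $\lambda_3$ \cite{COP}.
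\item[(G)] Let $W\subset\Acal_g(\CC)$ be a complete subvariety on which $\lambda_i$ vanishes in real cohomology, where $3\le i\le g$. Then $\dim W<i(i-1)/2$ (Keel and Sadun \cite{KS}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The product map $\Acal_1\times\Acal_3\to\Acal_4$ and the Hodge bundle are defined over $\ZZ$, and the product map is finite. So the relation in (F) specializes to characteristic $p$. In any characteristic, $\lambda_3$ therefore vanishes on a complete subvariety $W$ that is disjoint from $\Acal_1\times\Acal_3$.

By (E) we have $\lambda_1^2=2\lambda_2$ and $\lambda_2^2=2\lambda_1\lambda_3$. Hence $\lambda_1^4=8\lambda_1\lambda_3$ vanishes on $W$. Since $\lambda_1$ is ample, $\dim W\le3$. Theorem \ref{thm:main} shows that this bound is attained for $p\ge7$.

In characteristic zero, (G) with $i=3$ gives $\dim W\le 2$. In the Satake compactification of $\Acal_4$, the boundary has codimension four and the closure of $\Acal_1\times\Acal_3$ has codimension three. A general linear section of dimension two misses both, so this bound is attained as well.
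\end{proof}

\begin{remark}
The product locus $\Acal_2\times\Acal_2$ has codimension four in $\Acal_4$, so a dimension count would not lead one to expect a threefold to meet it. Its intersection with $T$, which contains $x_0$, is an excess intersection caused by the real multiplication. A complete threefold that avoids both product loci would meet the ample divisor $J$ in a complete surface of smooth curves. By Theorem \ref{thm:sharp}, such a threefold can exist only in positive characteristic.
\end{remark}

\end{document}
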